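\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newcommand{\C}{\mathbb{C}}
\newcommand{\CR}{\mathcal{R}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\extd}{\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\pair}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
{\LARGE AN ELEMENTARY CLASSIFICATION OF\\[4pt] BICOVARIANT DIFFERENTIAL CALCULI}\\[12pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
\noindent{\bf Abstract}
We give a short proof of Majid's theorem that the coirreducible bicovariant
first order calculi on a factorisable semisimple quantum group are labelled by
the non-trivial irreducible representations $V$ of its dual, and have dimension
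$(\dim V)^2$. Two applications of the antipode axiom to a single tensor show
that the quantum Killing form matches subcoalgebras with $\Ad$-stable left
coideals. The classification and its explicit formulae are then read off,
without the structure theory of the quantum double or of braided groups.
In finite dimensions the proof extends to the non-semisimple case.
\end{quote}

\section{Introduction}

A quantum group $A$ usually carries many differential structures, and one would
like a list of those which respect translation on both sides. Following
Woronowicz \cite{Wor}, a bicovariant first order differential calculus is a
pair $(\Gamma,\extd)$ in which
\begin{enumerate}
\item $\Gamma$ is an $A$-bimodule and $\extd:A\to\Gamma$ is a linear map with
$\extd(ab)=(\extd a)b+a\,\extd b$;
\item the elements $a\,\extd b$ span $\Gamma$;
\item $\Gamma$ has commuting left and right coactions of $A$, which are bimodule
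maps and which $\extd$ intertwines with the coproduct.
\end{enumerate}
We say `calculus' for short, and work up to isomorphism. A non-zero calculus is
{\em coirreducible} if its only quotient calculi are itself and zero.

Majid \cite[Theorem~4.3]{Ma:cla} classified the finite-dimensional coirreducible
calculi when the dual $H$ of $A$ is factorisable and has a Peter--Weyl
decomposition. His list contains the R-matrix calculi of Jur\v{c}o \cite{Jur}.
The proof, reviewed in \cite{Ma:dou}, transports an action of the quantum double
first along the quantum Killing form and then along the isomorphism of the
double with a twisted $H\tens H$ \cite{RS,Ma:book}. A second route is through
braided groups. Gomez and Majid \cite{GM} use the fact that the ideals defining
calculi are two-sided for the transmuted product. Dually, Liu and Zhu
\cite{LZ1,LZ2} identify the Yetter--Drinfeld submodules of $H$ with stable
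subcoalgebras of its transmutation, and find them in the semisimple case from
the self-duality of that braided group \cite{LM}. See also Schneider \cite{Sch}
for the semisimple case, and \cite{BS,HS} for the standard quantum groups $G_q$.

In this paper we replace these structure theorems by the two-line cancellation
(\ref{cancel}). It shows directly that the Killing form pulls an $\Ad$-stable
left coideal of $H$ back to a subcoalgebra of $A$. The opposite implication is
well known, see \cite{Nat}, and so are the two identities in
Lemma~\ref{killing} on which both implications rest. Our contribution is the
short path from these identities to the theorem. The one result about calculi
that we quote is Woronowicz's description of them by ideals, which holds for
all Hopf algebras with invertible antipode.

Section~2 recalls this description and puts it in terms of coideals. Section~3
proves the classification, including all the formulae in Majid's statement.
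Section~4 removes the Peter--Weyl assumption in finite dimensions, and Section~5
compares the argument with the earlier ones. The ground field is $\C$.

\section{Quantum tangent spaces}

The material in this section is standard \cite{Wor,Ma:cla}. Let $H$ and $A$ be
Hopf algebras with invertible antipodes and a non-degenerate Hopf pairing, so
that $H\subseteq A^*$. We write $\Delta a=a_1\tens a_2$ and
$\Ad_hx=h_1xSh_2$, and sum over repeated matrix indices. A subspace
$K\subseteq H$ is a {\em left coideal} if $\Delta K\subseteq H\tens K$, and is
{\em $\Ad$-stable} if $\Ad_hK\subseteq K$ for all $h\in H$.

Woronowicz's result \cite[Theorems~1.5 and 1.8]{Wor}, with left and right
interchanged, is as follows. Calculi on $A$ correspond bijectively to left
ideals $M$ of $A$, contained in $\ker\eps$, such that
\begin{equation}\label{wor}
v_1Sv_3\tens v_2\in A\tens M\qquad\hbox{for all }v\in M.
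\end{equation}
The calculus is $\Gamma=(\ker\eps/M)\tens A$, with $\extd a$ the class of
$(a_1-\eps(a_1)1)\tens a_2$, and its quotients correspond to the ideals of this
kind which contain $M$. Its {\em dimension} is that of $\ker\eps/M$. The dual
of this space,
\[ L=\{x\in A^*\mid x(1)=0,\ x(M)=0\},\]
is the {\em quantum tangent space}. If $H$ is finite-dimensional then $H=A^*$
and $L\subseteq H$ automatically. Otherwise, as in \cite[Section~2]{Ma:cla},
the calculi to be classified are those with $L\subseteq H$.

\begin{propos}\label{tangent}
Sending a calculus to $K=\C1\oplus L$ is a bijection from finite-dimensional
calculi to finite-dimensional $\Ad$-stable left coideals of $H$ containing $1$.
The calculus is coirreducible if and only if $K$ is minimal among such coideals
other than $\C1$.
\end{propos}

\begin{proof}
Let $K\subseteq H$ be a finite-dimensional subspace containing $1$ and let
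$M=K^\perp\subseteq\ker\eps$, so that $K=M^\perp$. For $x\in K$, $v\in M$,
$a\in A$ and $h\in H$ we have
\[ \pair{x}{av}=\pair{x_1}{a}\pair{x_2}{v},\qquad
\pair{\Ad_hx}{v}=\pair{h}{v_1Sv_3}\pair{x}{v_2}.\]
By the first equation, $M$ is a left ideal exactly when $K$ is a left coideal.
By the second, (\ref{wor}) holds exactly when $K$ is $\Ad$-stable. Passing to a
quotient calculus shrinks $K$, and the zero calculus has $K=\C1$.
\end{proof}

For $x\in L$ the tensor
\[ \Delta x-x\tens1=x^{[1]}\tens x^{[2]}\]
lies in $H\tens L$, since it lies in $H\tens K$ and is killed by $\id\tens\eps$.
The partial derivatives, the quantum Lie bracket and the two braidings
associated to the calculus are, for $x,y\in L$ and $a\in A$,
\begin{equation}\label{ops}
\begin{aligned}
\partial_x(a)&=\pair{x}{a_1}a_2, &\qquad
\Psi^{-1}(a\tens x)&=\pair{x^{[1]}}{a_1}\,x^{[2]}\tens a_2,\\
[x,y]&=\Ad_xy, &
\Psi(x\tens y)&=\Ad_{x^{[1]}}y\tens x^{[2]}.
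\end{aligned}
\end{equation}
These are the operations of \cite{Ma:cla}. Both braidings come from the usual
rule $\Psi(x\tens w)=x^{[1]}\triangleright w\tens x^{[2]}$, where $H$ acts on
$L$ by $\Ad$ and on $A$ by $h\triangleright a=\pair{Sh}{a_1}a_2$.

\section{Calculi on factorisable quantum groups}

Now let $H$ have a quasitriangular structure, that is, an invertible
$\CR\in H\tens H$ with
\[ (\Delta\tens\id)\CR=\CR_{13}\CR_{23},\qquad
(\id\tens\Delta)\CR=\CR_{13}\CR_{12},\qquad
\CR\,\Delta h=(\Delta^{\rm op}h)\,\CR.\]
Its two legs define maps $\ell,r:A\to H$ by $\ell(a)=(\id\tens a)\CR$ and
$r(a)=(a\tens\id)\CR$. Everything in this section also holds when $\CR$ is only
a functional on $A\tens A$, provided that $\ell$ and $r$ take values in $H$.
One then reads the axioms in the convolution algebras $(A^{\tens n})^*$. This
allows $H$ to be infinite-dimensional.

The first two axioms say that
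\begin{equation}\label{legs}
\begin{aligned}
\Delta\ell(a)&=\ell(a_1)\tens\ell(a_2), &\qquad \ell(ab)&=\ell(b)\ell(a),\\
\Delta r(a)&=r(a_2)\tens r(a_1), & r(ab)&=r(a)r(b),
\end{aligned}
\end{equation}
and, as $\CR$ is invertible, both maps preserve units and counits. The third
axiom shows that the {\em quantum Killing form} $\CQ=\CR_{21}\CR$ commutes with
every $\Delta h$. We regard $\CQ$ both as a functional on $A\tens A$ and as the
map
\[ \CQ:A\to H,\qquad \CQ(a)=(a\tens\id)\CQ=\ell(a_1)r(a_2),\]
which again preserves units and counits. One calls $H$ {\em factorisable}
\cite{RS} if this map is bijective.

\begin{lemma}\label{killing}
For $a\in A$ and $h\in H$,
\[ \Delta\CQ(a)=\ell(a_1)r(a_3)\tens\CQ(a_2),\qquad
\Ad_h\CQ(a)=\pair{h}{(Sa_1)a_3}\,\CQ(a_2).\]
\end{lemma}

\begin{proof}
By (\ref{legs}), $\Delta\CQ(a)=\ell(a_1)r(a_4)\tens\ell(a_2)r(a_3)$, which is
the first identity. For the second, evaluate $a$ on the first factor of
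\[ (1\tens h_1)\CQ(1\tens Sh_2)=(Sh_1\tens1)(\Delta h_2)\CQ(1\tens Sh_3)
=(Sh_1\tens1)\CQ(h_2\tens1).\qedhere\]
\end{proof}

The next proposition is the main step.

\begin{propos}\label{key}
Suppose that $\CQ$ is injective. A subspace $C\subseteq A$ is a subcoalgebra if
and only if $\CQ(C)$ is an $\Ad$-stable left coideal of $H$.
\end{propos}

\begin{proof}
By Lemma~\ref{killing}, the injectivity of $\CQ$ and the non-degeneracy of the
pairing, the condition on $\CQ(C)$ means that for all $a\in C$,
\[ \ell(a_1)r(a_3)\tens a_2\in H\tens C,\qquad (Sa_1)a_3\tens a_2\in A\tens C.\]
Both inclusions hold for a subcoalgebra. Conversely, assume them and let
$a\in C$. Applying the second to the $C$ factor of the first gives
\[ \ell(a_1)r(a_5)\tens(Sa_2)a_4\tens a_3\ \in\ H\tens A\tens C.\]
Merge the first two factors, once by $h\tens b\mapsto h\,r(S^{-1}b)$ and once by
$h\tens b\mapsto\ell(b)h$. By (\ref{legs}) and the antipode axiom, the resulting
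elements of $H\tens C$ are
\begin{equation}\label{cancel}
\begin{aligned}
\ell(a_1)\,r\bigl(a_5(S^{-1}a_4)a_2\bigr)\tens a_3&=\CQ(a_1)\tens a_2,\\
\ell\bigl(a_1(Sa_2)a_4\bigr)\,r(a_5)\tens a_3&=\CQ(a_2)\tens a_1.
\end{aligned}
\end{equation}
Since $\CQ$ is injective, $\Delta a\in(A\tens C)\cap(C\tens A)=C\tens C$.
\end{proof}

Let $V$ be a finite-dimensional irreducible representation of $H$. Define its
matrix elements in a basis $\{e_i\}$ by $h\triangleright e_j=e_i\,\rho^i{}_j(h)$,
and write $C_V$ for their span. The {\em Peter--Weyl assumption} is that the
matrix elements of the inequivalent $V$ together form a basis of $A$. We have
$\Delta\rho^i{}_j=\rho^i{}_k\tens\rho^k{}_j$ and
$\eps(\rho^i{}_j)=\delta^i{}_j$, and the trivial representation has $C_V=\C1$.

\begin{theorem}[Majid]\label{main}
Let $H$ be factorisable and satisfy the Peter--Weyl assumption. There is a
bijection from the equivalence classes of non-trivial finite-dimensional
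irreducible representations $V$ of $H$ to the finite-dimensional coirreducible
calculi on $A$. The quantum tangent space of the calculus of $V$ has basis
\[ x^i{}_j=\CQ(\rho^i{}_j-\delta^i{}_j1),\qquad 1\le i,j\le\dim V,\]
so that the calculus has dimension $(\dim V)^2$. In this basis,
\begin{align*}
\partial_{x^i{}_j}(a)&=\CQ(\rho^i{}_j\tens a_1)\,a_2-\delta^i{}_j\,a,\\
\Psi^{-1}(a\tens x^i{}_j)&=x^s{}_t\tens a_3\;
 \CR(a_1\tens\rho^i{}_s)\,\CR(\rho^t{}_j\tens a_2),\\
[x^i{}_j,x^k{}_l]&=x^m{}_n\,\CQ\bigl(\rho^i{}_j\tens(S\rho^k{}_m)\rho^n{}_l\bigr)
 -\delta^i{}_j\,x^k{}_l,\\
\Psi(x^i{}_j\tens x^k{}_l)&=x^m{}_n\tens x^s{}_t\;
 \CR\bigl((S\rho^u{}_m)\rho^n{}_w\tens\rho^i{}_s\bigr)\,
 \CR\bigl(\rho^t{}_j\tens(S\rho^k{}_u)\rho^w{}_l\bigr).
\end{align*}
\end{theorem}

\begin{proof}
Since $\CQ$ is bijective and $\CQ(1)=1$, Propositions~\ref{tangent}
and~\ref{key} identify the finite-dimensional calculi with the
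finite-dimensional subcoalgebras $C\subseteq A$ containing $1$, by $K=\CQ(C)$.

Every subcoalgebra $C$ is a sum of some of the $C_V$. Indeed, suppose that
$a\in C$ has coefficient $\lambda\ne0$ at the basis element
$\rho^i{}_j\in C_V$. Applying the coordinate functionals of $\rho^i{}_k$ and
$\rho^l{}_j$ to the outer factors of $a_1\tens a_2\tens a_3$ gives
$\lambda\rho^k{}_l\in C$ for all $k,l$, so $C_V\subseteq C$. The minimal
subcoalgebras strictly containing $\C1$ are therefore the $\C1\oplus C_V$ with
$V$ non-trivial, and they are distinct for inequivalent $V$. The elements
$\rho^i{}_j-\delta^i{}_j1$ are a basis of $(\C1\oplus C_V)\cap\ker\eps$, so the
$x^i{}_j$ are a basis of $L=K\cap\ker\eps$. This proves the classification.

For the formulae, substitute $\CQ(\rho^i{}_j)=x^i{}_j+\delta^i{}_j1$ in
Lemma~\ref{killing} to obtain
\[ \Delta x^i{}_j-x^i{}_j\tens1=\ell(\rho^i{}_s)r(\rho^t{}_j)\tens x^s{}_t,
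\qquad \Ad_hx^k{}_l=x^m{}_n\,\pair{h}{(S\rho^k{}_m)\rho^n{}_l}.\]
Insert these in (\ref{ops}) and evaluate the pairings by
\[ \pair{x^i{}_j}{c}=\CQ(\rho^i{}_j\tens c)-\delta^i{}_j\eps(c),\qquad
\pair{\ell(\rho^i{}_s)r(\rho^t{}_j)}{c}
=\CR(c_1\tens\rho^i{}_s)\,\CR(\rho^t{}_j\tens c_2).\]
Taking $c=a_1$ gives the first two formulae. Taking
$c=(S\rho^k{}_m)\rho^n{}_l$, for which $\eps(c)=\delta^k{}_m\delta^n{}_l$ and
$\Delta c=(S\rho^u{}_m)\rho^n{}_w\tens(S\rho^k{}_u)\rho^w{}_l$, gives the last
two.
\end{proof}

The same proof lists all finite-dimensional calculi, coirreducible or not.
They correspond to finite sets of inequivalent non-trivial $V$.

\section{Calculi in the non-semisimple case}

Semisimplicity entered only when we listed the subcoalgebras of $A$. If $\CR$
belongs to the algebraic tensor product $H\tens H$, then $\CQ$ has finite rank
and a factorisable $H$ is finite-dimensional. In that case the minimal
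subcoalgebras can be listed without it.

\begin{propos}\label{nonss}
The conclusions of Theorem~\ref{main} hold for every finite-dimensional
factorisable Hopf algebra $H$ over $\C$.
\end{propos}

\begin{proof}
Here $A=H^*$, and by Wedderburn's theorem the matrix elements of inequivalent
irreducible representations are linearly independent. Hence, as before, the
$\C1\oplus C_V$ with $V$ non-trivial are distinct minimal subcoalgebras strictly
containing $\C1$, and the formulae hold for them. It remains to show that every
subcoalgebra $C\supsetneq\C1$ contains one of these.

Let $H$ act on $C$ by $h\triangleright a=a_1\pair{h}{a_2}$, and choose an
irreducible submodule $V$ of $C/\C1$. Its matrix elements have the form
$\phi(a_1)a_2$ with $a\in C$ and $\phi\in C^*$, so $C_V\subseteq C$. Suppose that
$V$ is trivial. It is then spanned by the class of some $\xi\ne0$ with
$\eps(\xi)=0$ and $\Delta\xi-\xi\tens1\in1\tens A$. Applying $\eps\tens\id$
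shows that $\Delta\xi=\xi\tens1+1\tens\xi$. Let $n\ge2$ be least such that
$\xi^n$ is a linear combination of $1,\xi,\dots,\xi^{n-1}$. The coefficient of
$\xi\tens\xi^{n-1}$ in $\Delta(\xi^n)$ is $n$ by the binomial theorem, and is
$0$ by this linear relation. The contradiction shows that $V$ is non-trivial.
\end{proof}

This can also be deduced from the description of calculi by two-sided ideals in
\cite[Theorem~4.1]{Ma:dou}, where the consequence for coirreducible calculi is
stated in the semisimple case. For example, the calculi of dimensions $4$ and
$9$ found there on the reduced quantum $SL_2$ at a primitive cube root of unity
are its only coirreducible ones.

\section{Concluding remarks}

For finite-dimensional factorisable $H$, Proposition~\ref{key} is a dual form of
\cite[Theorem~4.1]{Ma:dou}. In the proof through the quantum double one
constructs the isomorphism with $H\tens H$, uses its invertibility, and computes
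the transported action. The classification needs only one consequence of this
work, namely that a subspace of $A$ stable under the double is stable under left
and right translations. The two lines of (\ref{cancel}) produce those
translations directly.

The first line of (\ref{cancel}) is, in substance, the known fact that $\CQ$
carries the coproduct of $A$ to the transmuted coproduct of $H$
\cite{LM,Ma:book}. The proof through braided groups also has to construct that
braided coalgebra and compare its subcoalgebras with Yetter--Drinfeld
submodules. Here the second line, obtained from the same tensor, supplies the
other coideal condition at once, and no auxiliary structure is introduced.

Finally, Proposition~\ref{key} requires neither finite dimension nor
surjectivity of $\CQ$. Whenever $\CQ$ is injective it identifies the
finite-dimensional calculi with $L\subseteq\CQ(A)$ with the finite-dimensional
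subcoalgebras containing $1$. For the algebraic quantum groups $G_q$ the map
$\CQ$ is not surjective, and the full Hopf dual can contain further tangent
spaces. Their classification lies outside Majid's theorem, and is the subject
of \cite{BS,HS}.

\end{document}
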